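\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz,float}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\tikzset{ov/.style={preaction={draw=white,line width=4pt}}}
\newcommand{\cpos}[2]{%
 \draw (#1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1+1,#2-1);
 \draw[ov] (#1+1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1,#2-1);}
\newcommand{\cneg}[2]{%
 \draw (#1+1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1,#2-1);
 \draw[ov] (#1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1+1,#2-1);}
\newcommand{\braidrows}[2]{%
 \foreach \g/\h/\s in {#2}{
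  \ifnum\s=1\relax\cpos{\g}{\h}\else\cneg{\g}{\h}\fi
  \foreach \x in {1,...,#1}{
   \ifnum\x<\g\relax\draw (\x,\h)--(\x,\h-1);\fi
   \ifnum\x>\numexpr\g+1\relax\draw (\x,\h)--(\x,\h-1);\fi}}}

\title{The Conway knot has infinite order, by Donaldson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculation, that the Conway knot has infinite order in the smooth concordance group. In the 7-fold branched cover, three lifts of an unknotting curve form the Borromean rings, and the result follows from Donaldson's diagonalisation theorem.
\end{abstract}
\maketitle

\section{Introduction}

A knot in $S^3$ is slice if it bounds a smoothly embedded disc in $B^4$, and two knots $K_0,K_1$ are concordant if $K_0\#-K_1$ is slice. Connected sum makes the set of concordance classes into an abelian group $\Con$. The Conway knot $C$ has Alexander polynomial $1$, so it bounds a locally flat disc~\cite{FQ}, but Piccirillo showed that it is not slice~\cite{Piccirillo}. The purpose of this note is to prove by hand the following strengthening of her result, due to Donatone, Kegel, Lewark, and Tru\"ol~\cite{DKLT} and, independently, to Golla and Pinz\'on-Caicedo~\cite{GPC}.

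\begin{theorem}\label{t:main}
The class of the Conway knot in $\Con$ is of infinite order.
\end{theorem}

As in~\cite{GPC}, we deduce this from a statement in the rational homology cobordism group $\Theta^3_\Q$. Write $\Sigma_q(K)$ for the $q$-fold cyclic cover of $S^3$ branched over $K$.

\begin{theorem}\label{t:cover}
For every $q\ge 6$, the class of $\Sigma_q(C)$ in $\Theta^3_\Q$ is of infinite order.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\#^kC$ is slice for some $k\geq1$. Since $7$ is prime, the 7-fold cover of $B^4$ branched over a slice disc is a rational homology ball~\cite[Lemma~2]{CassonGordon}. Its boundary is $\#^k\Sigma_7(C)$, which contradicts Theorem~\ref{t:cover}.
\end{proof}

We prove Theorem~\ref{t:cover} in two steps. First, we redraw an unknotting arc of $C$ as an arc with four crossings on a sphere. Its lifts to all cyclic covers can then be read off at once, and they exhibit $\Sigma_q(C)$ as $-1$-surgery on a link with vanishing linking numbers. Second, a few lines of braid algebra show that three components of this link form the Borromean rings. It follows that $\Sigma_q(C)$ bounds a definite 4-manifold whose intersection form has an $E_8$ summand, and Donaldson's theorem applies.

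We use the usual pretzel-like diagram of $C$, as in~\cite[Figure~2]{GPC} (see also~\cite{OSz-mutation}). Place side by side four vertical two-strand columns with $3,-2,-3,2$ right-handed half-twists, and number the strand positions $1,\dots,8$ from the left. Join the top ends in the pairs $14,23,58,67$ and the bottom ends in the pairs $18,23,45,67$. This gives an unknot $C'$, shown in Figure~\ref{f:conway}. Let $a$ be an arc without crossings from the top arc $14$ to the top arc $58$. Let $D$ be a thin disc around $a$, perpendicular to the page, and put $\gamma=\partial D$. The knot $C'$ crosses $D$ at the two ends of $a$, in opposite directions, so $\lk(C',\gamma)=0$. Surgery on $\gamma$ with coefficient $-1/n$ inserts $n$ full twists in these two strands. The result is the \emph{generalised Conway knot} $C_{2,n}$, and $C=C_{2,1}$. (Some authors call its mirror image the Conway knot; this does not affect the theorems.)

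\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,thick]
\cpos{1}{3}\cpos{1}{2}\cpos{1}{1}
\cneg{3}{2.5}\cneg{3}{1.5}
\cneg{5}{3}\cneg{5}{2}\cneg{5}{1}
\cpos{7}{2.5}\cpos{7}{1.5}
\foreach \x in {3,4,7,8}{\draw (\x,3)--(\x,2.5) (\x,.5)--(\x,0);}
\foreach \x in {2,6}{\draw (\x,3) arc (180:0:.5);}
\foreach \x in {1,5}{\draw (\x,3) arc (180:0:1.5);}
\foreach \x in {2,4,6}{\draw (\x,0) arc (180:360:.5);}
\draw (1,0) arc (180:360:3.5 and 1.4);
\draw[red] (3.56,4.06)--(5.44,4.06);
\fill (3.56,4.06) circle (.11) (5.44,4.06) circle (.11);
\draw[thin,dashed] (4.5,5)--(4.5,-1.9);
\node[red] at (4.95,4.45) {$a$};
\node at (.3,3.5) {$C'$};
\end{tikzpicture}
\caption{The unknot $C'$ and the arc $a$. A full twist in the two strands joined by $a$ produces the Conway knot.}\label{f:conway}
\end{figure}

\subsection{Motivation and perspectives}
The earlier proofs that $C$ is not slice each end with a computer calculation. Piccirillo computes Rasmussen's invariant of a knot with the same $0$-trace as $C$. The proof of Theorem~\ref{t:main} in~\cite{DKLT} combines that calculation with a satellite construction and with the monotonicity of Rasmussen's invariant under twisting. The proof in~\cite{GPC} bounds the Heegaard Floer correction term of $\Sigma_4(C)$ by computing the $\tau$-invariant of an auxiliary knot. More recently, Grlj~\cite{Grlj} obstructed the sliceness of $C$ by computing two operations on its Khovanov homology. The present proof uses neither Floer nor Khovanov homology. Its one deep ingredient is Donaldson's theorem, and the only invariant of $C$ that it needs is the determinant.

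The closest work is~\cite{GPC}. From it we take the plan of lifting $\gamma$ to a cyclic cover, passing to a sublink, and regarding the other components as a negative definite cobordism. What is new is the four-crossing picture of $a$, and the observation that in a larger cover one can choose three lifts that form a link needing no further calculation. Our argument requires $q\geq 6$, so it does not recover the result of~\cite{GPC} on $\Sigma_4(C)$.

The use of Donaldson's theorem on knots of Alexander polynomial $1$ goes back to Akbulut and Casson, and was developed by Gompf~\cite{Gompf} and by Cochran and Gompf~\cite{CochranGompf}; Lemma~\ref{l:order} below is a standard argument of this kind. Aceto, Kim, Park, and Ray~\cite{AKPR} applied Donaldson's theorem to 3-fold covers to show that certain pretzel links with ribbon mutants are not slice. Our picture of $a$ is a product of two \emph{knotoids}. These, and their relation with $\theta$-curves, are due to Turaev~\cite{Turaev}, and their double branched covers are studied in~\cite{BBHL}.

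The same three curves also give~\cite[Theorem~1.3]{GPC}.

\begin{theorem}\label{t:C2n}
If $n\neq0$, then the class of $C_{2,n}$ in $\Con$ is of infinite order.
\end{theorem}

\subsection*{Computational Resource Disclosure}
This note was produced by an AI language model. No step of the proof relies on a software calculation.

\section{Surgery description for $\Sigma_q(C)$}\label{s:surgery}

We begin by straightening $C'$. Let $S^2\subset\R^3\cup\{\infty\}=S^3$ be the unit sphere, with poles $N$ and $S$. The \emph{axis} is the line through the poles together with $\infty$; the poles divide it into an inner and an outer arc. We draw $S^2\setminus\{N,S\}$ as a cylinder, seen from outside, with $N$ at the top. Braids are read from top to bottom, and $\sigma$ and $\sigma_i$ denote right-handed half-twists.

Let $\kappa$ be the following diagram of an arc on a cylinder. It has just two crossings, which form a box containing the 2-braid $\sigma^2$. The arc comes down from the top and passes through the box as its right-hand strand. It then travels to the right once around the cylinder, returns to the top of the box, passes through it as its left-hand strand, and goes down to the bottom. Let $\bar\kappa$ be the same diagram with $\sigma^{-2}$ in the box. See Figure~\ref{f:model}.

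\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,thick]
\draw[thin,dashed] (0,0)--(0,8) (3,0)--(3,8);
\draw[thin] (0,0)--(3,0) (0,8)--(3,8);
\draw[thin,dotted] (0,4)--(3,4);
\node at (1.5,8.5) {$N$}; \node at (1.5,-.5) {$S$};
\node at (-.6,6) {$\kappa$}; \node at (-.6,2) {$\bar\kappa$};
\begin{scope}[red]
\cpos{1}{7}\cpos{1}{6}\cneg{1}{3}\cneg{1}{2}
\draw (2,8)--(2,7) (1,1)--(1,0);
\draw (1,5) .. controls (1,4) and (2,4) .. (2,3);
\draw (2,5) .. controls (2,4.2) and (2.7,4.8) .. (3,6);
\draw (0,6) .. controls (.3,7.2) and (1,7.8) .. (1,7);
\draw (2,1) .. controls (2,.2) and (2.7,.8) .. (3,2);
\draw (0,2) .. controls (.3,3.2) and (1,3.8) .. (1,3);
\end{scope}
\begin{scope}[xshift=7cm,yscale=.5,red]
\braidrows{5}{1/16/1,1/15/1,2/14/1,2/13/1,3/12/1,3/11/1,4/10/1,4/9/1,1/8/0,1/7/0,2/6/0,2/5/0,3/4/0,3/3/0,4/2/0,4/1/0}
\foreach \x in {0,...,4}{\node[black] at (\x+1,17) {$a_{\x}$};}
\end{scope}
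\end{tikzpicture}
\caption{Left: The arc $a$ when $C'$ is the axis; the dashed sides are identified. Right: Five consecutive lifts of $a$ to the $q$-fold cover, for $q\ge6$.}\label{f:model}
\end{figure}

\begin{lemma}\label{l:model}
There is an isotopy of the graph $C'\cup a$ that takes $C'$ to the axis, and takes $a$ to an arc from $N$ to $S$, lying near $S^2$, whose diagram is $\kappa$ in the northern hemisphere and $\bar\kappa$ in the southern hemisphere.
\end{lemma}

\begin{proof}
The graph $C'\cup a$ is a $\theta$-curve, and the sphere indicated by the dashed line in Figure~\ref{f:conway} meets each of its edges once. It is therefore the vertex sum of two $\theta$-curves $\theta_1$ (on the left) and $\theta_2$ (on the right), each obtained by collapsing the other side to a point. A vertex sum is determined by the summands, the vertices used, and the matching of the edges~\cite{Wolcott}, because the pure mapping class group of a sphere with three marked points is trivial.

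The graph $\theta_1$ consists of the pretzel diagram $P(3,-2)$, with vertices $u$ and $v$ on its outer top and bottom arcs, and an edge $a$ without crossings. Of the other two edges, call $b$ the one that passes through the odd column and $c$ the one that does not. Changing all crossings gives $\theta_2$, whose vertices and edges we label in the same way. The sum is taken at the vertices $v$. Following the bottom arcs $18$ and $45$, we see that
\begin{equation}\label{e:match}
\text{the edge $b$ of each summand is joined to the edge $c$ of the other.}
\end{equation}

We make two moves on $\theta_1$, drawn in Figure~\ref{f:theta}. The inner top arc passes over two of the edges at $u$; pull it across $u$, so that it passes over $a$ instead. The inner bottom arc passes under two of the edges at $v$; pull it across $v$, so that it passes under $a$ instead. The table lists the over- and undercrossings met by each edge from $u$ to $v$. Here $x_1,x_2,x_3$ and $y_1,y_2$ are the crossings of the two columns from top to bottom, and $z_1,z_2$ are the new crossings.
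\[
\begin{array}{l|l|l|l}
 & b & c & a\\ \hline
\text{at the start} & Ux_1\ Ox_2\ Ux_3\ Uy_2\ Oy_1\ Ox_1\ Ux_2\ Ox_3 & Uy_1\ Oy_2 & \\
\text{after one move} & Ox_2\ Ux_3\ Uy_2\ Oz_1\ Ux_2\ Ox_3 & Oy_2 & Uz_1\\
\text{after both} & Ox_2\ Uz_2\ Oz_1\ Ux_2 & & Uz_1\ Oz_2
\end{array}
\]

After both moves, $a\cup b$ is the standard diagram of a trefoil, and $c$ cuts off a corner at $x_2$. We can slide $c$ to the short segment joining the two strands at that crossing. So $\theta_1$ is the closure of $\sigma^3$ with a rung $c$ between its strands. In a standard solid torus $D^2\times S^1$, this is
\[
a\cup b=\{(e^{3it},e^{2it}) : t\in\R\},\qquad c=[-1,1]\times\{1\}.
\]
The maps $(\zeta,\xi)\mapsto(\bar\zeta,\bar\xi)$ and $(\zeta,\xi)\mapsto(-\zeta,\xi)$ extend to rotations of $S^3$ that preserve $\theta_1$ and $c$. The first fixes $u,v$ and exchanges $a,b$; the second exchanges $u,v$. Hence we may exchange the labels $a,b$, and independently the labels $u,v$, without changing the labelled isotopy class of $\theta_1$.

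Now return to the diagram after one move. There $b$ is drawn as $\kappa$, with box $x_2,x_3$, while $c$ passes over the rest of the diagram and $a$ passes under it. Exchange the labels $a$ and $b$. We conclude that $\theta_1$ is isotopic to the graph in which $a$ has diagram $\kappa$, the edge $b$ is the inner arc of the axis, and $c$ is the outer arc, with $v$ at the bottom. Reflecting in $S^2$ and exchanging $u,v$, we find that $\theta_2$ is isotopic to the graph in which $a$ has diagram $\bar\kappa$, the edge $b$ is the outer arc, and $c$ is the inner arc, with $v$ at the top. By~\eqref{e:match}, the sum joins inner arc to inner arc and outer arc to outer arc. It is therefore the graph in the statement.
\end{proof}

From now on $C'$ and $a$ are in this position. For $q\geq2$, let $f\colon S^3\to S^3$ be the $q$-fold cyclic cover branched over the axis. The arc $a$ has lifts $a_i$, $i\in\Z/q\Z$, which run from $N$ to $S$ and which we number from left to right. Their diagram consists of $q$ copies of the strip in Figure~\ref{f:model}, side by side. Thus:
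\begin{itemize}
\item[$(*)$] In the northern hemisphere, $a_i$ passes first through a box $\sigma^2$ with $a_{i-1}$ on its left, and then through a box $\sigma^2$ with $a_{i+1}$ on its right. In the southern hemisphere it does the same, \emph{in the same order}, with boxes $\sigma^{-2}$. There are no other crossings.
\end{itemize}

\begin{proposition}\label{p:surgery}
The curve $\gamma$ lifts to a link $\gamma_0\cup\dots\cup\gamma_{q-1}$, where $\gamma_i$ consists of the blackboard push-offs of $a_i$ to the right and of $a_{i+1}$ to the left, joined near each pole by an arc without crossings. All linking numbers $\lk(\gamma_i,\gamma_j)$, $i\neq j$, vanish, and the Seifert framing of $\gamma$ lifts to the Seifert framing of each $\gamma_i$. The manifold $\Sigma_q(C)$ is obtained by $-1$-surgery on every $\gamma_i$.
\end{proposition}

\begin{proof}
The isotopy of Lemma~\ref{l:model} carries $D$ to a thin disc around $a$, transverse to the axis at $N$ and $S$. Such a disc is determined by its twisting about $a$. So we may take $D$ to consist of two small polar caps in $S^2$, joined by a band that follows $a$ and is flat in the diagram except for some half-twists near $N$. The axis crosses $S^2$ in opposite directions at the two poles and $\lk(C',\gamma)=0$, so the signed number of half-twists is even, say $2m$. We will show that $m=0$.

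The surface $F=f^{-1}(D)$ consists of two polar caps and $q$ bands along the arcs $a_i$, each with $m$ full twists. Apart from these twists, its boundary components $\gamma_i$ are as described. Orient them as $\partial F$. In any linking number, the crossings from a northern box cancel those from the corresponding southern box, by~$(*)$. Only the twists remain, and those along $a_i$ contribute $-m$ to $\lk(\gamma_{i-1},\gamma_i)$. The Seifert framing of $\gamma$ is given by $D$, so it lifts to the framing given by $F$, which on $\gamma_i$ is $-\sum_{j\ne i}\lk(\gamma_i,\gamma_j)$.

Since $\lk(C',\gamma)=0$, lifting the $-1$-framed curve $\gamma$ gives a surgery description of $\Sigma_q(C)$~\cite[Chapter~10]{Rolfsen}. For $q=2$ its linking matrix is
\[
\begin{bmatrix}2m-1&-2m\\-2m&2m-1\end{bmatrix},
\]
with determinant $1-4m$. Hence $|1-4m|=|H_1(\Sigma_2(C))|=|\Delta_C(-1)|=1$, and $m=0$. As $m$ does not depend on $q$, all the assertions follow.
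\end{proof}

\section{Definite 4-manifolds}\label{s:definite}

We need two classical results. Let $E_8$ denote the positive definite even unimodular form of rank $8$.

\begin{theorem}[{Donaldson~\cite[Theorem~1]{Donaldson}}]\label{t:donaldson}
Let $Z$ be a closed, connected, oriented, smooth $4$-manifold, with any fundamental group. If the intersection form on $H_2(Z;\Z)/\mathrm{torsion}$ is negative definite, then it is isomorphic to $\langle-1\rangle^{\oplus b_2(Z)}$.
\end{theorem}

\begin{theorem}[{see~\cite{KirbyScharlemann} and~\cite[Chapter~9]{Rolfsen}}]\label{t:poincare}
Surgery with coefficient $-1$ on each component of the Borromean rings gives the Poincar\'e homology sphere $P$, oriented as the boundary of the plumbing $E$ with intersection form $-E_8$.
\end{theorem}

The orientation here matters, and it can be checked without reference to conventions. If the surgery gave $-\partial E$, then gluing its trace to $E$ would produce a closed manifold with form $-E_8\oplus\langle-1\rangle^{\oplus3}$, contrary to Theorem~\ref{t:donaldson}.

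\section{Infinite order}\label{s:order}

We now find the Poincar\'e sphere inside the surgery description of Section~\ref{s:surgery}.

\begin{proposition}\label{p:borromean}
If $q\ge6$, then $\gamma_0\cup\gamma_1\cup\gamma_3$ is the Borromean rings.
\end{proposition}

\begin{proof}
These three curves follow only the arcs $a_0,\dots,a_4$. Since $q\ge6$, the five arcs are distinct and $a_4$ shares no box with $a_0$. So by~$(*)$, once the other lifts are erased, they form the 5-braid
\begin{equation}\label{e:braid}
\sigma_1^2\sigma_2^2\sigma_3^2\sigma_4^2\cdot\sigma_1^{-2}\sigma_2^{-2}\sigma_3^{-2}\sigma_4^{-2}.
\end{equation}
The link follows $a_1$ twice and each of the other four arcs once. By Proposition~\ref{p:surgery}, it is the plat closure of the 6-braid $\beta$ obtained by doubling the second strand of~\eqref{e:braid}. The caps join the strands $12$, $34$, $56$ at the top and at the bottom, giving $\gamma_0$, $\gamma_1$, $\gamma_3$ respectively.

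Let $A=(\sigma_1\sigma_2)^3$ and $B=(\sigma_2\sigma_3)^3$ be the full twists on the strands $1,2,3$ and $2,3,4$. Doubling replaces $\sigma_1^2,\sigma_2^2,\sigma_3^2,\sigma_4^2$ with
\[
\sigma_1\sigma_2^2\sigma_1=A\sigma_2^{-2},\qquad \sigma_3\sigma_2^2\sigma_3=B\sigma_2^{-2},\qquad \sigma_4^2,\qquad\sigma_5^2.
\]
Since $\sigma_2$ commutes with $A$, $B$, $\sigma_4$, and $\sigma_5$, the factors $\sigma_2^{\pm2}$ cancel. Since $A$ commutes with $\sigma_4$ and $\sigma_5$, we get
\[
\beta=AB\sigma_4^2\sigma_5^2\,A^{-1}B^{-1}\sigma_4^{-2}\sigma_5^{-2}
=(ABA^{-1})\cdot\sigma_4^2\sigma_5^2B^{-1}\sigma_4^{-2}\cdot\sigma_5^{-2}.
\]

A factor $A^{\pm1}$ or $B^{\pm1}$ at the top does not change a plat closure: two of its three strands are joined by a cap, so we can slip the third strand off over the cap and then untwist the cap. The factor $\sigma_5^{-2}$ at the bottom is also removed by untwisting a cap. As $B=(\sigma_2\sigma_3^2\sigma_2)\sigma_3^2$, we are left with
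\[
\sigma_4^2\cdot\sigma_5^2\sigma_3^{-2}\cdot(\sigma_2\sigma_3^2\sigma_2)^{-1}\cdot\sigma_4^{-2}.
\]
The top caps $34$ and $56$, together with $\sigma_4^2$, form a clasp, and $\sigma_5^2\sigma_3^{-2}$ consists of opposite full twists on its two sides. Turning the clasp through one full turn (two flypes) cancels them. Our link is therefore the plat closure of
\begin{equation}\label{e:final}
\sigma_4^2\cdot(\sigma_2\sigma_3^2\sigma_2)^{-1}\cdot\sigma_4^{-2},
\end{equation}
shown in Figure~\ref{f:borromean}. Here $\gamma_1$ and $\gamma_3$ are two untwisted loops, hooked together at both ends by clasps of opposite signs, and $\gamma_0$ is a ring around the two strands of $\gamma_1$. This is the standard diagram of the Hopf link with one component Bing doubled, that is, of the Borromean rings.
\end{proof}

\begin{lemma}\label{l:order}
Let $L\subset S^3$ be a link with vanishing pairwise linking numbers that contains the Borromean rings as a sublink. Then the homology sphere $Y$ obtained by $-1$-surgery on every component of $L$ has infinite order in $\Theta^3_\Q$.
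\end{lemma}

\begin{proof}
Surgery on the Borromean sublink gives $P$. Attaching 2-handles along the remaining components, say $\ell$ of them, gives a cobordism $W$ from $P$ to $Y$. Its intersection form is $\langle-1\rangle^{\oplus\ell}$, because all linking numbers vanish. By Theorem~\ref{t:poincare}, $Y$ bounds $X=E\cup_PW$, which has form $-E_8\oplus\langle-1\rangle^{\oplus\ell}$.

Suppose that $\#^kY$ bounds a rational homology ball $V$ for some $k\ge1$, and glue $-V$ to the boundary connected sum of $k$ copies of $X$. Since $\#^kY$ is an integer homology sphere and $H_2(V;\Z)$ is finite, the resulting closed manifold has intersection form
\[
(-E_8)^{\oplus k}\oplus\langle-1\rangle^{\oplus k\ell}.
\]
This form is negative definite. It is not diagonalisable, since all its vectors of square $-1$ lie in the second summand. This contradicts Theorem~\ref{t:donaldson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
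By Propositions~\ref{p:surgery} and~\ref{p:borromean}, Lemma~\ref{l:order} applies with $L=\gamma_0\cup\dots\cup\gamma_{q-1}$ and $Y=\Sigma_q(C)$.
\end{proof}

\begin{remark}
The proof distinguishes $C$ from its slice mutant, the Kinoshita--Terasaka knot, at~\eqref{e:match}. For the mutant, $b$ is joined to $b$ and $c$ to $c$, so the southern half of the picture is the reflection of the northern half in the equatorial plane. The southern boxes are then met in the opposite order, and~\eqref{e:braid} is replaced by the trivial braid $\sigma_1^2\cdots\sigma_4^2\,\sigma_4^{-2}\cdots\sigma_1^{-2}$.
\end{remark}

\begin{remark}
Golla and Pinz\'on-Caicedo also observe that $C$ is divisible in $\Con$ by only finitely many integers. If one allows Heegaard Floer homology, their reasoning applies here too. The cobordism $W$ gives $d(\Sigma_q(C))\ge d(P)=2$ for $q\geq6$, by~\cite{OSz-absolutely}. So the integer-valued homomorphism $\delta_8$ of~\cite{Jabuka}, which is twice the correction term of the 8-fold cover with its spin structure, does not vanish on $C$.
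\end{remark}

\section{The generalised Conway knots $C_{2,n}$}

As in~\cite{GPC}, further twists are handled by taking parallel copies of $\gamma$.

\begin{proof}[Proof of Theorem~\ref{t:C2n}]
The knot $C_{2,n}$ is obtained from $C'$ by surgery on $|n|$ Seifert-framed parallel copies of $\gamma$, each with coefficient $-1$ if $n>0$ and $+1$ if $n<0$. By Proposition~\ref{p:surgery}, $\Sigma_7(C_{2,n})$ is obtained by surgery, with the same coefficient, on a link $L$ made of $|n|$ Seifert-framed parallel copies of each $\gamma_i$. The linking numbers of $L$ vanish, and $L$ contains the Borromean rings by Proposition~\ref{p:borromean}.

If $n>0$, Lemma~\ref{l:order} applies directly. If $n<0$, then $-\Sigma_7(C_{2,n})$ is $-1$-surgery on the mirror image of $L$, and the lemma applies because the Borromean rings are amphichiral. In both cases $\Sigma_7(C_{2,n})$ has infinite order in $\Theta^3_\Q$, and we conclude as in the proof of Theorem~\ref{t:main}.
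\end{proof}

\appendix
\section{Isotopies}

The two figures below illustrate the proofs of Lemma~\ref{l:model} and Proposition~\ref{p:borromean}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.62,thick]
% at the start
\cpos{1}{3}\cpos{1}{2}\cpos{1}{1}\cneg{3}{2.5}\cneg{3}{1.5}
\foreach \x in {3,4}{\draw (\x,3)--(\x,2.5) (\x,.5)--(\x,0);}
\draw (2,3) arc (180:0:.5); \draw (1,3) arc (180:0:1.5);
\draw (2,0) arc (180:360:.5); \draw (1,0) arc (180:360:1.5);
\draw[red] (2.5,4.5) .. controls (6.5,6) and (6.5,-3) .. (2.5,-1.5);
\fill (2.5,4.5) circle (.11) (2.5,-1.5) circle (.11);
\node at (2.3,4.9) {$u$}; \node at (2.3,-1.9) {$v$};
\node at (.8,3.8) {$b$}; \node at (4.35,2.7) {$c$};
\node[red] at (5.9,1.5) {$a$};
% after one move
\begin{scope}[xshift=7.5cm]
\cpos{1}{2}\cpos{1}{1}
\draw (2,3)--(2,2) (1,0)--(1,-1.3);
\draw[red,rounded corners] (2,3)--(4.5,3.5)--(4.5,-1.8)--(1,-1.3);
\draw[rounded corners] (2,0)--(2,-.4)--(2.7,-.4)--(2.7,1)--(5.3,1)--(5.3,4.3)--(1,4.3)--(1,2);
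\draw[rounded corners] (2,3)--(3.5,2.4)--(3.5,-.9)--(1,-1.3);
\draw[ov] (3.5,1.4)--(3.5,.6);
\draw[ov] (4.1,1)--(4.9,1);
\fill (2,3) circle (.11) (1,-1.3) circle (.11);
\node at (1.7,3.3) {$u$}; \node at (.6,-1.4) {$v$};
\node at (.6,3.5) {$b$}; \node at (3.85,2) {$c$};
\node[red] at (4.9,-.6) {$a$};
\end{scope}
% after both moves
\begin{scope}[xshift=14.5cm]
\cpos{1}{2}
\draw (2,3)--(2,2) (2,1)--(2,0);
\draw[red,rounded corners] (2,3)--(4.5,3.5)--(4.5,-1.8)--(2,-1.8)--(2,0);
\draw[rounded corners] (1,1)--(1,-.8)--(3.7,-.8)--(3.7,1)--(5.3,1)--(5.3,4.3)--(1,4.3)--(1,2);
\draw[rounded corners] (2,3)--(3,2.5)--(3,.5)--(2,0);
\draw[ov,red] (2,-.4)--(2,-1.2);
\draw[ov] (4.1,1)--(4.9,1);
\fill (2,3) circle (.11) (2,0) circle (.11);
\node at (1.7,3.3) {$u$}; \node at (1.6,0) {$v$};
\node at (.6,3.5) {$b$}; \node at (3.35,2) {$c$};
\node[red] at (4.9,-.6) {$a$};
\end{scope}
\end{tikzpicture}
\caption{The graph $\theta_1$ at the start, after one move, and after both moves.}\label{f:theta}
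\end{figure}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.5,thick]
\braidrows{6}{4/8/1,4/7/1,2/6/0,3/5/0,3/4/0,2/3/0,4/2/0,4/1/0}
\foreach \x in {1,3,5}{\draw (\x,8) arc (180:0:.5); \draw (\x,0) arc (180:360:.5);}
\node at (1.5,9.1) {$\gamma_0$};
\node at (3.5,9.1) {$\gamma_1$};
\node at (5.5,9.1) {$\gamma_3$};
\end{tikzpicture}
\caption{The plat closure of the braid~\eqref{e:final}.}\label{f:borromean}
\end{figure}

\begin{thebibliography}{BBHL18}

\bibitem[AKPR18]{AKPR}
P.~Aceto, M.~H. Kim, J.~Park, and A.~Ray, \emph{Pretzel links, mutation, and the slice-ribbon conjecture}, arXiv:1805.02885.

\bibitem[BBHL18]{BBHL}
A.~Barbensi, D.~Buck, H.~A. Harrington, and M.~Lackenby, \emph{Double branched covers of knotoids}, arXiv:1811.09121.

\bibitem[CG86]{CassonGordon}
A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

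\bibitem[CG88]{CochranGompf}
T.~D. Cochran and R.~E. Gompf, \emph{Applications of Donaldson's theorems to classical knot concordance, homology $3$-spheres and property P}, Topology 27 (1988), 495--512.

\bibitem[DKLT26]{DKLT}
C.~Donatone, M.~Kegel, L.~Lewark, and P.~Tru\"ol, \emph{The Conway knot has infinite concordance order}, arXiv:2606.30422.

\bibitem[Don87]{Donaldson}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Gom86]{Gompf}
R.~E. Gompf, \emph{Smooth concordance of topologically slice knots}, Topology 25 (1986), 353--373.

\bibitem[GPC26]{GPC}
M.~Golla and J.~Pinz\'on-Caicedo, \emph{The Conway knot has infinite order in smooth concordance}, arXiv:2609.22378.

\bibitem[Grl26]{Grlj}
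J.~Grlj, \emph{Khovanov homology obstructs smooth sliceness of the Conway knot}, arXiv:2612.13936.

\bibitem[Jab12]{Jabuka}
S.~Jabuka, \emph{Concordance invariants from higher order covers}, Topology Appl. 159 (2012), 2694--2710.

\bibitem[KS79]{KirbyScharlemann}
R.~C. Kirby and M.~G. Scharlemann, \emph{Eight faces of the Poincar\'e homology $3$-sphere}, in Geometric topology (Athens, Ga., 1977), Academic Press, 1979, 113--146.

\bibitem[OS03]{OSz-absolutely}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem[OS04]{OSz-mutation}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology, genus bounds, and mutation}, Topology Appl. 141 (2004), 59--85.

\bibitem[Pic20]{Piccirillo}
L.~Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. (2) 191 (2020), 581--591.

\bibitem[Rol76]{Rolfsen}
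D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem[Tur12]{Turaev}
V.~Turaev, \emph{Knotoids}, Osaka J. Math. 49 (2012), 195--223.

\bibitem[Wol87]{Wolcott}
K.~Wolcott, \emph{The knotting of theta curves and other graphs in $S^3$}, in Geometry and topology (Athens, Ga., 1985), Lecture Notes in Pure and Appl. Math. 105, Dekker, 1987, 325--346.

\end{thebibliography}

\end{document}
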